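\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\T}{^{\mathsf T}}

\title{\textbf{Degrees of freedom and the accuracy of nested Laplace marginals in Bayesian P-splines and other latent Gaussian models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian P-splines for non-Gaussian data are routinely fitted by integrated nested Laplace approximations (INLA). Their accuracy has been attributed to a small ratio between the effective degrees of freedom $d$ and the sample size $n$, but the available error bounds need $d^2\ll n$ at best. We prove that a small ratio suffices for the marginals of the fitted values. If the smoother has summable weights, the Gaussian, simplified Laplace and Laplace marginals have total variation errors of order $s$, $s^2$ and $s^3$. Here $s^2$, typically of order $d/n$, is the largest approximate posterior variance of a fitted value. The constants do not depend on any dimension, so $d$ may be proportional to $n$. After integration over well identified smoothing parameters the error is of order $s^2$, and this order is attained. For P-splines of penalty order at least two with a penalized complexity prior, INLA is asymptotically exact for every continuous regression function.
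\end{abstract}

\section{Introduction}

P-splines (Eilers and Marx, 1996) represent a smooth function by many B-splines and control its roughness with a difference penalty. In the Bayesian version (Lang and Brezger, 2004) the penalty becomes a Gaussian Markov random field prior with precision $\tau$. Ventrucci and Rue (2016) proposed to elicit $\tau$ through the effective degrees of freedom $d$, using a penalized complexity (PC) prior (Simpson et al., 2017). They treated Gaussian data and outlined the extension to other responses, where $d$ involves working weights. For such responses the posterior has no closed form, and a standard way to compute it is INLA (Rue et al., 2009).

Degrees of freedom also enter the justification of INLA. Rue et al.\ (2009, Section 4) argued from a formal expansion that its accuracy is governed by an effective dimension of the latent field, and recommended comparing $d$ with the sample size $n$. The main output of the method is a posterior marginal for each point of a curve or each region of a map. In many applications $d$ is a fixed fraction of $n$. To our knowledge it has not been proved that these marginals are accurate in that situation.

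The existing theory concerns much smaller models. In fixed dimension, the normalized Laplace approximation to a marginal has error $O(n^{-3/2})$ (Tierney and Kadane, 1986). Shun and McCullagh (1995) gave a formal expansion in growing dimension, which Kauermann et al.\ (2009) applied to P-splines with few knots. Ogden (2021) bounded its terms for the log-likelihood, under summability conditions close in spirit to ours. Rigorous bounds for marginals (Tang and Reid, 2025) and for the joint posterior (Spokoiny, 2023; Kasprzak et al., 2025; Katsevich and Spokoiny, 2025) need, at best, the square of the dimension or of an effective dimension to be small compared with $n$. Katsevich and Katsevich (2026) obtain corrected expansions up to the point where the dimension reaches the large parameter of the integral. For a localized basis that parameter is the number of observations per degree of freedom, so the restriction is again $d^2\ll n$. S\'aenz and Sur (2026) describe marginals in the proportional regime by a different, leave-one-out approximation for random designs.

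The present work removes the restriction on the dimension. We bound the errors of the three INLA strategies using only the Gaussian approximation at the posterior mode. In regular designs the bounds are $(d/n)^{1/2}$, $d/n$ and $(d/n)^{3/2}$. The last is the rate of Tierney and Kadane with $n$ replaced by $n/d$. The bounds cover infinite sequences of models in which $d/n$ stays fixed and the approximate posterior of $\tau$ becomes singular with respect to the exact one.

The usual proofs look for a set of high posterior probability on which the Hessian is nearly constant. When $d$ is proportional to $n$ there is in general no such set. We instead bound the inverse Hessian by a sum with one term per observation, and insert this in the inequality of Brascamp and Lieb (1976). Only one-dimensional moments then have to be controlled. The matrix inequality is a case of one due to Choi (1974). Dehaene and Barthelm\'e (2015) combined Brascamp--Lieb inequalities with integration by parts to bound posterior moments in one dimension.

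Section 2 sets out the model and its degrees of freedom, and Section 3 reviews the approximations. Section 4 gives the main result, for known precision. Section 5 treats unknown precision and shows what cannot be improved. Section 6 applies the results to P-splines with a PC prior, and Section 7 is a discussion. Proofs are in the appendix.

\section{Background on P-splines}

\subsection{Latent Gaussian formulation}

Let $\eta=B\beta$ be the linear predictor, where $B$ is $n\times K$, and let $g_i(\eta_i)$ be the negative log-likelihood of observation $y_i$. We assume throughout that $g_i$ is five times continuously differentiable, with
\begin{equation}\label{eq:g}
g_i''>0,\qquad |g_i^{(k)}|\le g_i''\quad (k=3,4,5).
\end{equation}
Conditions of this kind go back to Bach (2010). They hold for Poisson, negative binomial and Gamma responses with log link, and for binomial responses with logit link. Offsets are arbitrary and any dispersion parameter is known.

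The prior on $\beta$ is centred Gaussian, possibly intrinsic, with precision $Q=Q(\theta)$. For a P-spline, $\theta=\log\tau$ and $Q=\tau R$, where $\beta\T R\beta=\|\Delta^r\beta\|^2$ is the sum of squared differences of order $r$. Given $\theta$, the posterior is proportional to $e^{-V}$, where
\[
V(\beta)=\tfrac12\beta\T Q\beta+\sum_i g_i(\eta_i).
\]
We assume that $Q+B\T B$ is positive definite and that $V$ attains its minimum, at $\hat\beta$ say. The posterior is then proper. Write $\hat\eta=B\hat\beta$. Derivatives of $g_i$ without an argument are taken at $\hat\eta_i$.

\subsection{Degrees of freedom}

Define
\[
w_i=g_i'',\qquad W=\mathrm{diag}(w_i),\qquad H=Q+B\T WB,\qquad \Sigma=BH^{-1}B\T,\qquad s_i^2=\Sigma_{ii}.
\]
Thus $\Sigma$ is the covariance of $\eta$ under the Gaussian approximation, and $\Sigma W$ is the hat matrix. We use three summaries,
\begin{equation}\label{eq:dsl}
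d=\tr(\Sigma W)=\sum_i w_is_i^2,\qquad s=\max_i s_i,\qquad L=\max_i\sum_j|\Sigma_{ij}|w_j .
\end{equation}
The first is the number of effective degrees of freedom. If the $w_i$ are of order one and the $s_i$ are comparable, then $s^2\asymp d/n$. The third is the largest absolute row sum of the hat matrix, which is bounded when the smoother acts as a local average.

\section{Nested Laplace approximations}

Let $\zeta=l\T\beta$ be the quantity of interest, and put
\[
\hat\zeta=l\T\hat\beta,\qquad \sigma^2=l\T H^{-1}l,\qquad z=(\zeta-\hat\zeta)/\sigma,\qquad v=BH^{-1}l/\sigma .
\]
The entry $v_i$ is the approximate posterior covariance of $\eta_i$ with $z$. We exclude the case $v=0$, in which $z$ is exactly standard normal. Let $p$ be the exact posterior density of $z$ given $\theta$. Rue et al.\ (2009) approximate it in three ways.

\begin{itemize}
\item \textit{Gaussian}. The approximation $p_G$ is the standard normal density $\phi$.
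\item \textit{Simplified Laplace}. Here $p_S(z)\propto\exp(-z^2/2+\gamma_1z+\gamma_3z^3/6)$, with
\[
\gamma_1=-\tfrac12\sum_i g_i'''(s_i^2-v_i^2)v_i,\qquad \gamma_3=-\sum_i g_i'''v_i^3 .
\]
\item \textit{Laplace}. Let $\hat\beta(z)$ minimize $V$ for given $z$, and let $H_z$ be the Hessian of $V$ there. Then $p_L(z)\propto e^{-V(\hat\beta(z))}\det(H_z|_{l^\perp})^{-1/2}$.
\end{itemize}

The last two are used on a bounded range. We normalize them on
\[
\mathcal I=\{|z|\le\delta/\|v\|_\infty\},
\]
where $\delta$ is a small constant. Since $\|v\|_\infty\le s$, this range extends at least $\delta/s$ standard deviations on each side.

For the hyper-parameter, INLA replaces $Z=\int e^{-V}d\beta$ by $\tilde Z=(2\pi)^{K/2}\det(H)^{-1/2}e^{-V(\hat\beta)}$. The resulting density $\tilde\pi(\theta|y)$ satisfies
\[
\pi(\theta|y)\propto\tilde\pi(\theta|y)\,e^{\mathcal E(\theta)},\qquad \mathcal E=\log(Z/\tilde Z).
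\]
The \textit{INLA marginal} of $\zeta$ is the mixture of one of the three approximations over $\tilde\pi(\theta|y)$.

\section{Accuracy for known precision}

\subsection{A bound free of the dimension}

Write $\|v\|_1=\sum_iw_i|v_i|$ and $\chi=s\|v\|_1$. The number $\chi$ measures how widely the information on $\zeta$ is spread across the data. Total variation distance is denoted by $\TV$.

\begin{result}\label{res:main}
For every $\Gamma\ge1$ there are $\delta>0$ and $C<\infty$, depending only on $\Gamma$, such that the following holds for any $n$, $K$, design, prior precision and data. If $L+\|v\|_\infty\|v\|_1\le\Gamma$, then
\[
\TV(p,p_G)\le Cs(1+\chi),\qquad \TV(p,p_S)\le Cs^2(1+s\chi),\qquad \TV(p,p_L)\le Cs^3(1+\chi).
\]
\end{result}

The proof is in Appendices A.1 and A.2. For a fitted value $\zeta=\eta_k$ we have $v_i=\Sigma_{ik}/s_k$, so $\|v\|_\infty\|v\|_1\le\chi\le Ls/s_k$. If $L$ is bounded and $s_k\asymp s$, the three errors are therefore $O(s)$, $O(s^2)$ and $O(s^3)$. No factor involving $n$, $K$ or $d$ appears, not even a logarithm.

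For a global quantity such as an intercept, one typically has $\|v\|_\infty\asymp n^{-1/2}$ and $\|v\|_1\asymp n^{1/2}$, so that $\chi\asymp d^{1/2}$. The bound for the Gaussian strategy then tends to zero if $d\ll n^{1/2}$, and the other two do so if $d\ll n^{3/4}$.

\subsection{Invariance under design}

In some models the hypothesis holds for every data set. Suppose $B=I$ and $Q$ has nonpositive off-diagonal entries and nonnegative row sums. This includes first order random walks and the intrinsic autoregression of Besag et al.\ (1991), on any graph.

Then $H=Q+W$ is a diagonally dominant M-matrix, so $\Sigma$ has nonnegative entries. From $H\mathbf 1\ge W\mathbf 1$ we get $L\le1$. The maximum principle gives $\Sigma_{ik}\le\Sigma_{kk}$. Hence Result~\ref{res:main} applies to each $\eta_k$ with $\Gamma=2$ and $\chi\le s/s_k$, and
\[
\TV(p,p_L)\le Cs^4/s_k,\qquad s^2\le 1/\min_iw_i,
\]
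with an absolute constant $C$. For Poisson data $w_i$ is the fitted count in region $i$. The size and shape of the map play no role.

\section{Accuracy for unknown precision}

\subsection{Integrated marginals}

Let the prior on $\theta$ have a smooth positive density on an open convex set $\Theta\subset\mathbb R^q$. Assume that $Q(\theta)$ is smooth and that $-Q\preceq\partial Q/\partial\theta_k\preceq Q$ for each $k$. This holds for additive models, where $Q=Q_0+\sum_ke^{\theta_k}R_k$. Put $J=\hat\beta\T Q\hat\beta$.

\begin{result}\label{res:int}
Suppose that, throughout $\Theta$,
\begin{itemize}
\item[(i)] $L+\|v\|_\infty\|v\|_1+\chi\le\Gamma$ and $s\le\bar s$;
\item[(ii)] $-\nabla^2\log\tilde\pi(\theta|y)\succeq\kappa I$, where $\kappa>0$ and $d+s^2J\le\Gamma\kappa$;
\item[(iii)] $\|\nabla\hat\zeta\|/\sigma+\|\nabla\log\sigma\|+\|\nabla\gamma_1\|+\|\nabla\gamma_3\|\le\Lambda$.
\end{itemize}
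Then the INLA marginal of $\zeta$, with the Laplace or the simplified Laplace strategy, is within total variation distance
\[
C\bar s^{\,2}(1+\sqrt q\,\Lambda)
\]
of the exact marginal. The constant $C$ depends only on $\Gamma$.
\end{result}

The proof is in Appendix A.3. None of the hypotheses involves the exact posterior. Condition (ii) says that the information on $\theta$ is at least of the order of the degrees of freedom. If $Q=e^\theta R$, condition (i) and $\bar s\le 1$ imply (iii) with
\begin{equation}\label{eq:Lambda}
\Lambda= C\sup_\Theta\big(1+\|\hat\eta\|_\infty+|\partial_\theta\hat\zeta|/\sigma\big).
\end{equation}
The last term is the sensitivity of the estimate to $\log\tau$, in standard deviations.

\subsection{Sharpness}

Take $K$ groups, $K$ even, each with $N$ Poisson observations, so that $n=KN$. The group totals and the prior are
\[
y_j\sim\mathrm{Poisson}(Ne^{\eta_j}),\qquad \eta_j\sim \mathcal N\big(0,(Ne^\theta)^{-1}\big)\ \text{ independently},
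\]
with $\theta$ uniform on $(-1/4,1/4)$. Let $2N$ be a perfect square. Suppose that the observed totals are $N+\sqrt{2N}$ for odd $j$ and $N-\sqrt{2N}$ for even $j$, which is the spread expected at $\theta=0$. Here $d\asymp K$ and $s^2\asymp d/n\asymp1/N$.

\begin{result}\label{res:sharp}
Fix $N$ sufficiently large and let $K\to\infty$.
\begin{itemize}
\item[(a)] The error of the INLA marginal of $\eta_1$, with the Laplace strategy, eventually lies between $c/N$ and $C/N$, for absolute constants $c,C>0$. At the same time $\TV\{\pi(\theta|y),\tilde\pi(\theta|y)\}\to1$.
\item[(b)] Fix $\theta=0$ and replace the prior mean $0$ by an intercept $\mu$ with a flat prior. Then $\TV(p,p_L)\to1$ for $\zeta=\mu$.
\end{itemize}
\end{result}

The proof is in Appendix A.4. Part (a) shows that the order $d/n$ in Result~\ref{res:int} is exact. It also shows that this result could not be obtained from a total variation bound for $\theta$. In part (b), $\Gamma$ stays bounded while $\chi\asymp K^{1/2}$, so $\chi$ cannot be dropped from Result~\ref{res:main}. The bias behind both parts is of the kind studied by Breslow and Lin (1995).

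\section{Application to P-splines with a PC prior}

Let the $y_i$ be independent Poisson or Bernoulli variables with canonical parameter $f(x_i)$, where $f$ is a fixed continuous function on $[0,1]$. Let $B$ contain $K$ B-splines of fixed degree on equally spaced knots. We assume that $K\to\infty$ and that the eigenvalues of $B\T B$ lie between two positive multiples of $n/K$. For equally spaced $x_i$ this allows $K$ to be as large as a small multiple of $n$.

Take $Q=\tau R+K^{-1}I$, where the small diagonal term makes the prior proper. Define
\[
D=(nK^{2r-1}/\tau)^{1/(2r)},\qquad d_*=\max\{1,\min(D,K)\}.
\]
Under a PC prior $\tau^{-1/2}$ is exponential, and so is $D^r$. We assume that the rate of $D^r$ stays in a compact subset of $(0,\infty)$. In the scaling of Ventrucci and Rue (2016), this corresponds to keeping the upper bound for the degrees of freedom and its tail probability fixed.

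\begin{result}\label{res:spline}
There are constants $c,C,\delta>0$, depending only on $f$, $r$, the degree and the design bounds, such that the following hold.
\begin{itemize}
\item[(a)] Let $r\ge1$. With probability tending to one, simultaneously for all $\tau$ with $D\le cn/\log n$ and all fitted values $\eta_k$, we have $cd_*\le d\le Cd_*$ and
\[
\TV(p,p_G)\le C(d/n)^{1/2},\qquad\TV(p,p_S)\le Cd/n,\qquad \TV(p,p_L)\le C(d/n)^{3/2}.
\]
\item[(b)] Let $r\ge2$ and give $\tau$ the PC prior. Then $\TV\{\pi(\tau|y),\tilde\pi(\tau|y)\}\to0$ in probability. For each strategy, the largest error among the INLA marginals of $\eta_1,\dots,\eta_n$ also tends to zero in probability.
\end{itemize}
\end{result}

The proof is in Appendix A.5. Part (b) needs no smoothness of $f$ beyond continuity, and no curvature condition. The tail of the PC prior keeps both posteriors on models with $d^2=o(n)$, however many knots are used.

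\section{Discussion}

The ratio $d/n$ is a valid guide to the accuracy of INLA for local features of a latent field. Each step from the Gaussian to the simplified Laplace to the Laplace strategy gains a factor $(d/n)^{1/2}$ in the bound, whatever the size of the model. Once the smoothing parameter is integrated out, its bias can dominate, and the Laplace strategy then improves no further on the order $d/n$. The ratio is not a sufficient guide for the smoothing parameter itself, nor for global effects.

The results have limits. They concern the approximations as defined in Section 3, with exact conditional modes and exact integration over $\theta$. Software adds further steps, such as quadrature or a skew-normal fit, which we have not analysed. The constants are not explicit, and the bounds are uninformative if some $s_i$ is of order one. The likelihood must be log-concave. Finally, we have verified the curvature condition of Result~\ref{res:int} only in the example of Section 5.2; in other models it has to be checked from the output.

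\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Bach, F. (2010). Self-concordant analysis for logistic regression. \textit{Electron. J. Stat.}, 4:384--414.

Bakry, D., Gentil, I., and Ledoux, M. (2014). \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer.

Besag, J., York, J., and Molli\'e, A. (1991). Bayesian image restoration, with two applications in spatial statistics. \textit{Ann. Inst. Statist. Math.}, 43:1--20.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \textit{J. Funct. Anal.}, 22:366--389.

Breslow, N. E. and Lin, X. (1995). Bias correction in generalised linear mixed models with a single component of dispersion. \textit{Biometrika}, 82:81--91.

Choi, M.-D. (1974). A Schwarz inequality for positive linear maps on $C^*$-algebras. \textit{Illinois J. Math.}, 18:565--574.

Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \textit{Comm. Math. Phys.}, 34:251--270.

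Dehaene, G. and Barthelm\'e, S. (2015). Bounding errors of expectation-propagation. \textit{Advances in Neural Information Processing Systems}, 28.

Eilers, P. and Marx, B. (1996). Flexible smoothing with B-splines and penalties. \textit{Statist. Sci.}, 11:89--121.

Kasprzak, M. J., Giordano, R., and Broderick, T. (2025). How good is your Laplace approximation of the Bayesian posterior? arXiv:2209.14992.

Katsevich, A. and Katsevich, A. (2026). High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

Katsevich, A. and Spokoiny, V. (2025). A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

Kauermann, G., Krivobokova, T., and Fahrmeir, L. (2009). Some asymptotic results on generalized penalized spline smoothing. \textit{J. R. Statist. Soc. B}, 71:487--503.

Lang, S. and Brezger, A. (2004). Bayesian P-splines. \textit{J. Comput. Graph. Statist.}, 13:183--212.

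Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \textit{Random Structures Algorithms}, 30:307--358.

Ogden, H. (2021). On the error in Laplace approximations of high-dimensional integrals. arXiv:1808.06341.

Rue, H., Martino, S., and Chopin, N. (2009). Approximate Bayesian inference for latent Gaussian models by using integrated nested Laplace approximations. \textit{J. R. Statist. Soc. B}, 71:319--392.

S\'aenz, M. and Sur, P. (2026). Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.

Shun, Z. and McCullagh, P. (1995). Laplace approximation of high dimensional integrals. \textit{J. R. Statist. Soc. B}, 57:749--760.

Simpson, D., Rue, H., Riebler, A., Martins, T. G., and S{\o}rbye, S. H. (2017). Penalising model component complexity. \textit{Statist. Sci.}, 32:1--28.

Spokoiny, V. (2023). Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038.

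Tang, Y. and Reid, N. (2025). Laplace and saddlepoint approximations in high dimensions. arXiv:2107.10885.

Tierney, L. and Kadane, J. B. (1986). Accurate approximations for posterior moments and marginal densities. \textit{J. Amer. Statist. Assoc.}, 81:82--86.

Ventrucci, M. and Rue, H. (2016). Penalized complexity priors for degrees of freedom in Bayesian P-splines. \textit{Statistical Modelling}, 16:429--453. arXiv:1511.05748.

\endgroup

\appendix
\section{Proofs}

In A.1--A.3, $c$ and $C$ are positive constants that depend only on $\Gamma$ and may change from line to line. We use three standard facts.

\begin{itemize}
\item[(F1)] If $X$ has density proportional to $e^{-V}$ with $\nabla^2V\succ0$, and $F$ is continuously differentiable and square integrable, then $\Var F\le\E[\nabla F\T(\nabla^2V)^{-1}\nabla F]$ (Brascamp and Lieb, 1976).
\item[(F2)] Any linear functional $Y$ of such an $X$ is log-concave, and $\Pr\{|Y-\E Y|>t\,\mathrm{sd}(Y)\}\le e^{1-t}$ (Lov\'asz and Vempala, 2007, Lemma 5.7).
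\item[(F3)] If $p_1,p_2$ are probability densities with $p_2\propto p_1e^F$, then $\TV(p_1,p_2)\le\E_{p_1}|e^F-1|$. This follows from the triangle inequality through $p_1e^F$.
\end{itemize}

\subsection{Posterior moments}

In this subsection $\frac12\beta\T Q\beta$ may be replaced by any convex quadratic polynomial. Put $X=H^{1/2}(\beta-\hat\beta)$, and let $a_i\T$ be the rows of $BH^{-1/2}$. Then $a_i\T a_j=\Sigma_{ij}$ and $u_i:=\eta_i-\hat\eta_i=a_i\T X$. Up to a constant,
\[
V=\tfrac12\|X\|^2+\mathcal R(X),\qquad \mathcal R=\sum_i\rho_i(u_i),
\]
where $\rho_i(u)$ is $g_i(\hat\eta_i+u)$ minus its second order Taylor polynomial. Gradients are now taken in $X$. Let $t_i=g_i''(\eta_i)/w_i-1$. By \eqref{eq:g},
\begin{equation}\label{eq:taylor}
e^{-|u_i|}\le1+t_i\le e^{|u_i|},\qquad |\rho_i^{(k)}(u)|\le w_ie^{|u|}\quad(k=3,4,5).
\end{equation}
For $x\in\mathbb R^n$ write $T(x)=\sum_ix_iw_ia_ia_i\T$, and put $A=T(\mathbf 1)$. Then $\nabla^2\mathcal R=T(t)$, $0\preceq A\preceq I$ and $\tr A=d$. The bound $A\preceq I$ gives
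\begin{equation}\label{eq:bessel}
\Big\|\sum_iw_ix_ia_i\Big\|^2\le\sum_iw_ix_i^2 .
\end{equation}
Let $m=\E X$ and $m_i=\E u_i$, so that $\sum_iw_im_i^2\le\|m\|^2$.

\begin{lemma}\label{lem:mom}
If $L\le\Gamma$ and $s\le c$, then
\begin{itemize}
\item[(a)] $|m_i|\le Cs^2$ and $\|m\|^2\le Cs^2d$;
\item[(b)] $-Cs^2A\preceq\Cov X-I\preceq Cs^2A$;
\item[(c)] $\E\rho_i'(u_i)=\frac12g_i'''s_i^2+w_ie_i$, where $|e_i|\le Cs^4$ and $\sum_iw_ie_i^2\le Cs^6d$;
\item[(d)] $|\mathcal E|\le Cs^2d$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: the inverse Hessian.} Let $P$ be the matrix obtained by stacking $(I-A)^{1/2}$ and the rows $w_i^{1/2}a_i\T$. Let $M$ be diagonal, with $K$ ones followed by the entries $1+t_i$. Then $P\T P=I$ and $\nabla^2V=P\T MP$. The block matrix with diagonal blocks $P\T MP$ and $P\T M^{-1}P$ and off-diagonal blocks $I$ is a Gram matrix. Taking its Schur complement gives $(P\T MP)^{-1}\preceq P\T M^{-1}P$. That is, at every $X$,
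\begin{equation}\label{eq:key}
\{I+T(t)\}^{-1}\preceq I+T\Big(\frac1{1+t}-1\Big).
\end{equation}

\textit{Step 2: a bound that improves itself.} Suppose that
\begin{equation}\label{eq:boot}
\max_i\Var u_i\le4s^2,\qquad \max_i|m_i|\le s .
\end{equation}
For small $s$, (F2) gives $\E e^{|u_i|}\le2$ and $\E e^{4|u_i|}<\infty$. The latter justifies all integrations by parts below. By (F1), \eqref{eq:key} and \eqref{eq:taylor}, $\Cov X\preceq I+A\preceq2I$. Hence $\Var u_i\le2s_i^2$, and (F2) yields
\begin{equation}\label{eq:moments}
\E\big(|u_i|^ke^{|u_i|}\big)\le C(s_i^k+|m_i|^k),\qquad 1\le k\le4 .
\end{equation}
Since $\E\nabla V=0$,
\begin{equation}\label{eq:mean}
m=-\sum_ja_j\E\rho_j'(u_j),\qquad |\E\rho_j'(u_j)|\le Cw_j(s_j^2+m_j^2).
\end{equation}
Multiplying by $a_i\T$ gives $|m_i|\le CLs^2$. So for $s\le c$, \eqref{eq:boot} implies $\Var u_i\le2s^2$ and $|m_i|\le s/2$.

Now replace $V$ by $V/h$, with $0<h\le1$. This preserves \eqref{eq:g}, the mode, $d$ and $L$, and multiplies $\Sigma$ by $h$. The implication just proved used $s$ only as an upper bound for the $s_i$, so it holds for each $h$ with the original $s$. The two maxima in \eqref{eq:boot} are continuous in $h$ and tend to zero as $h\to0$. They can therefore never reach the bounds in \eqref{eq:boot}. Thus \eqref{eq:boot}--\eqref{eq:mean} hold at $h=1$, and $|m_i|\le Cs^2$. By \eqref{eq:bessel} and \eqref{eq:mean},
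\[
\|m\|^2\le C\sum_jw_j(s_j^4+m_j^4)\le Cs^2d+Cs^4\|m\|^2 .
\]
This proves (a).

\textit{Step 3: the covariance.} Write $T=T(t)$, and note that $T(I+T)^{-1}T=T-I+(I+T)^{-1}$. Apply (F1) to linear combinations of the entries of $\nabla\mathcal R$. With \eqref{eq:key}, this gives
\begin{equation}\label{eq:covR}
\Cov(\nabla\mathcal R)\preceq\E\, T\Big(\frac{t^2}{1+t}\Big)\preceq Cs^2A,
\end{equation}
because $t_i^2/(1+t_i)\le u_i^2e^{|u_i|}$. Integration by parts gives $\Cov(F,\nabla V)=\E\nabla F$. Since $X=\nabla V-\nabla\mathcal R$,
\[
\Cov X=I-T(\E t)+\Cov(\nabla\mathcal R).
\]
Taylor's theorem gives $|\E t_i|\le|m_i|+\E(u_i^2e^{|u_i|})\le Cs^2$. This proves (b). In particular $|\Var u_i-s_i^2|\le Cs^2s_i^2$.

\textit{Step 4: third moments.} Let $\bar u_i=u_i-m_i$. Then $\Cov(\bar u_i^2,a_i\T\nabla V)=2s_i^2\,\E\bar u_i=0$. By (F2) and \eqref{eq:covR},
\[
|\E\bar u_i^3|=|\Cov(\bar u_i^2,a_i\T\nabla\mathcal R)|\le Cs_i^2\cdot ss_i .
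\]
Together with (a), (b) and \eqref{eq:moments}, this shows that
\begin{equation}\label{eq:third}
|\E u_i^2-s_i^2|+|\E u_i^3|+\E\big(u_i^4e^{|u_i|}\big)\le C(s^2s_i^2+m_i^2).
\end{equation}
Now $\rho_i'(u)=\frac12g_i'''u^2+\frac16g_i^{(4)}u^3+O(w_iu^4e^{|u|})$. So $|e_i|\le C(s^2s_i^2+m_i^2)$, and (c) follows from (a).

\textit{Step 5: the normalizing constant.} Let $\mathcal E_h$ be the value of $\mathcal E$ for $V/h$. By the classical Laplace method, $\mathcal E_h\to0$ as $h\to0$. In the notation of the model $V/h$, and using $\E X\T\nabla V=K$,
\[
h\,\partial_h\mathcal E_h=\E\big(\tfrac12\|X\|^2+\mathcal R\big)-\tfrac12K=\sum_i\E\big\{\rho_i(u_i)-\tfrac12u_i\rho_i'(u_i)\big\}.
\]
The expression in braces is $-\frac1{12}g_i'''u_i^3+O(w_iu_i^4e^{|u_i|})$. Apply \eqref{eq:third} and (a) to this model, whose largest variance is $hs^2$. The sum is at most $Chs^2d$ in absolute value. Integrating over $h$ proves (d).
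\end{proof}

\subsection{Proof of Result \ref{res:main}}

We may assume $s\le c$ and $s^3\chi\le c$, since otherwise the bounds are trivial. Write $\nu=\|v\|_\infty$. From $\nu\le s$ and $\sum_iw_iv_i^2\le1$ we have
\begin{equation}\label{eq:gam}
|\gamma_1|\le s\chi/2,\qquad|\gamma_3|\le\nu,\qquad \nu s\chi\le\Gamma s^2 .
\end{equation}

\textit{Step 1: the path of conditional modes.} Let $\hat\eta(z)=B\hat\beta(z)$, and let $W(z)$, $\Sigma(z)$ and $\sigma_z^2$ be computed with $H_z$ in place of $H$. Differentiating the Lagrange condition gives $\hat\beta'(z)=\sigma H_z^{-1}l/\sigma_z^2$. Put $v(z)=\hat\eta'(z)$ and $\psi(z)=V(\hat\beta(z))$. Then $v(0)=v$, $\psi'(0)=0$, and
\[
\psi''(z)=\sigma^2/\sigma_z^2,\qquad\psi'''(z)=\sum_ig_i'''(\hat\eta_i(z))\,v_i(z)^3 .
\]

Suppose $\|\hat\eta(z)-\hat\eta\|_\infty\le\epsilon\le c$, and let $\Omega=W(z)-W$. Then $|\Omega_{ii}|\le2\epsilon w_i$. Hence $\sigma_z^2/\sigma^2$ and $\Sigma_{ii}(z)/\Sigma_{ii}$ are $1+O(\epsilon)$. The resolvent identity gives
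\[
\Sigma(z)=(I+\Sigma\Omega)^{-1}\Sigma,\qquad BH_z^{-1}l=(I+\Sigma\Omega)^{-1}BH^{-1}l .
\]
The matrix $\Sigma\Omega$ has operator norm at most $2\epsilon L$ for $\|\cdot\|_\infty$. By the symmetry of $\Sigma$, the same is true for the weighted norm $\|\cdot\|_1$. It follows that $\|v(z)-v\|\le C\epsilon\|v\|$ in both norms, and that the absolute row sums of $\Sigma(z)W(z)$ are at most $C$. In particular $\|v(z)\|_\infty\le2\nu$. If $\delta$ is small, a continuity argument now shows that all these estimates hold on $\mathcal I$ with $\epsilon=2\nu|z|$. Their constants do not depend on $\delta$.

Given $z$, the posterior on the hyperplane is of the form treated in A.1. Its matrix $\Sigma$ is
\[
\Sigma^c(z)=\Sigma(z)-(\sigma_z^2/\sigma^2)\,v(z)v(z)\T .
\]
So its largest variance is at most $2s^2$, and its constant $L$ is at most $C(1+\nu\|v\|_1)\le C$. Lemma~\ref{lem:mom} therefore applies to it for every $z\in\mathcal I$.

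\textit{Step 2: derivatives of the log-densities.} An integrable log-concave function has an integrable gradient. Hence $p$ is absolutely continuous. For almost every $z$, and any vector $e$ with $l\T e=\sigma$,
\[
(\log p)'(z)=-\E(e\T\nabla_\beta V\mid z).
\]
Choose $e=\hat\beta'(z)$ and expand $\nabla_\beta V$ about $\hat\beta(z)$. The linear term $e\T H_z\{\beta-\hat\beta(z)\}$ vanishes on the hyperplane. With $\rho_i$ and $u_i$ referring to the conditional model,
\[
(\log p)'(z)=-\psi'(z)-\sum_iv_i(z)\,\E\{\rho_i'(u_i)\mid z\}.
\]
Differentiating the determinant in $p_L$ gives
\[
(\log p_L)'(z)=-\psi'(z)+\gamma(z),\qquad \gamma(z)=-\tfrac12\sum_ig_i'''(\hat\eta_i(z))\,\Sigma^c_{ii}(z)\,v_i(z).
\]
By Lemma~\ref{lem:mom}(c),
\begin{equation}\label{eq:pL}
|(\log p-\log p_L)'|\le Cs^4\|v\|_1=Cs^3\chi\qquad\text{on }\mathcal I .
\end{equation}
Next, $\gamma(0)=\gamma_1$, $\psi''(0)=1$ and $\psi'''(0)=-\gamma_3$. By Step 1 and $\nu\|v\|_1\le\Gamma$,
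\[
|\gamma(z)-\gamma_1|\le C\nu|z|\,s^2\|v\|_1\le Cs^2|z|,\qquad
|\psi'''(z)+\gamma_3|\le C\nu|z|\,\nu^2\|v\|_1\le C\nu^2|z| .
\]
Therefore
\begin{equation}\label{eq:pS}
|(\log p-\log p_S)'|\le C(s^3\chi+s^2|z|+\nu^2|z|^3)\qquad\text{on }\mathcal I .
\end{equation}

\textit{Step 3: integration.} Under the full posterior, $\Var z\le2$. Also $|\E z|\le Cs\chi$ by \eqref{eq:mean}. By \eqref{eq:gam}, $\nu|\E z|\le Cs^2\le\delta/2$. So (F2) gives $\Pr(z\notin\mathcal I)\le Ce^{-c\delta/s}\le Cs^3$. Apply (F3) to $p$ restricted to $\mathcal I$, with $F$ the log-ratio of $p_L$ to $p$, centred at the point $\E z$. By \eqref{eq:pL} and (F2), $\TV(p,p_L)\le Cs^3(1+\chi)$.

On $\mathcal I$ we have $(\log p_S)''=-1+\gamma_3z\in[-3/2,-1/2]$. The mode $z_*$ of $p_S$ satisfies $|z_*|\le s\chi\le\delta/(2\nu)$. With $x=|z-z_*|$, it follows that $p_S\le Ce^{-x^2/4}$. Let $F$ be the log-ratio of $p$ to $p_S$, centred at $z_*$. By \eqref{eq:pS} and \eqref{eq:gam},
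\[
|F|\le C(s^3\chi x+s^2x^2+\nu^2x^4).
\]
Since $\nu x\le2\delta$, the right side is at most $Cx+x^2/8$ once $\delta$ and $s$ are small. Now (F3) and $|e^F-1|\le|F|e^{|F|}$ give $\TV(p,p_S)\le C(s^2+s^3\chi)$.

Finally, suppose $s\chi\le1$; otherwise the bound for $p_G$ is trivial. On $\mathcal I$ we have $|\gamma_3z^3|\le\delta z^2$. Expanding the exponential in $p_S$ gives
\begin{equation}\label{eq:edge}
\int\big|p_S(z)-\phi(z)(1+\gamma_1z+\gamma_3z^3/6)\big|\,dz\le Cs^2(1+\chi)^2 .
\end{equation}
Hence $\TV(p_S,p_G)\le Cs(1+\chi)$, which gives the first bound. \qed

\subsection{Proof of Result \ref{res:int}}

We may assume $\bar s\le c$. Let a dot denote $\partial/\partial\theta_k$. Put $S=H^{-1/2}\dot QH^{-1/2}$ and $b=H^{-1/2}\dot Q\hat\beta$. The assumption on $\dot Q$ gives $\|S\|\le1$ and $\|b\|^2\le J$. The derivative of $\hat\eta_i$ is $-a_i\T b$, so
\begin{align*}
\partial_k\log Z&=-\tfrac12\hat\beta\T\dot Q\hat\beta-b\T m-\tfrac12\E X\T SX,\\
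\partial_k\log\tilde Z&=-\tfrac12\hat\beta\T\dot Q\hat\beta-\tfrac12\tr S+\tfrac12\sum_ig_i'''s_i^2\,a_i\T b .
\end{align*}
Subtracting, and using \eqref{eq:mean} and Lemma~\ref{lem:mom}(c),
\[
\dot{\mathcal E}=b\T\sum_iw_ie_ia_i-\tfrac12\tr\{S(\Cov X-I)\}-\tfrac12m\T Sm .
\]
By Lemma~\ref{lem:mom}(b), the trace norm of $\Cov X-I$ is at most $Cs^2d$. With \eqref{eq:bessel} and the rest of the lemma,
\[
|\dot{\mathcal E}|\le C\{s^3(dJ)^{1/2}+s^2d\}\le Cs^2(d+s^2J)\le C\bar s^{\,2}\kappa .
\]
A $\kappa$-strongly log-concave density on a convex set satisfies the logarithmic Sobolev and Talagrand inequalities (Bakry et al., 2014):
\[
\mathrm{KL}(\pi\|\tilde\pi)\le\frac1{2\kappa}\E_\pi\|\nabla\log(\pi/\tilde\pi)\|^2,\qquad \mathcal W_2^2(\pi,\tilde\pi)\le\frac2\kappa\,\mathrm{KL}(\pi\|\tilde\pi),
\]
where $\mathcal W_2$ is the Wasserstein distance. So the exact and approximate posteriors of $\theta$ satisfy $\mathcal W_2\le C\sqrt q\,\bar s^{\,2}$.

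Let $k_\theta(\zeta)=\sigma^{-1}\phi(z)(1+\gamma_1z+\gamma_3z^3/6)$. By Result~\ref{res:main} and \eqref{eq:edge}, the exact conditional density of $\zeta$ and both approximations are within $C\bar s^{\,2}$ of $k_\theta$ in $L^1$. By (iii), the map $\theta\mapsto k_\theta$ is $C\Lambda$-Lipschitz into $L^1$. Its mixtures over the two posteriors thus differ by at most $C\Lambda\mathcal W_2$. The triangle inequality completes the proof. \qed

To verify \eqref{eq:Lambda}, let $\dot Q=Q$. Then $\partial_\theta\hat\eta=-(I-\Sigma W)\hat\eta$, so $|W_{ii}-\dot W_{ii}|\le\lambda w_i$ with $\lambda=1+(1+L)\|\hat\eta\|_\infty$. Moreover
\[
\partial_\theta H^{-1}=-H^{-1}+H^{-1}B\T(W-\dot W)BH^{-1}.
\]
As in Step 1 of A.2, the relative derivatives of $\sigma^2$, of each $s_i^2$, and of $v$ in both norms are at most $C\lambda$. Hence $|\dot\gamma_1|+|\dot\gamma_3|\le C\lambda s$, and \eqref{eq:Lambda} follows.

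\subsection{Proof of Result \ref{res:sharp}}

(a) Put $\epsilon=N^{-1/2}$ and $x=\eta_j/\epsilon$. Up to a constant, group $j$ contributes to $V$ the term
\[
\tfrac12e^\theta x^2-\xi x+(e^{\epsilon x}-1-\epsilon x)/\epsilon^2,\qquad\xi=\pm\sqrt2 .
\]
Let $\ell$ and $\tilde\ell$ be the exact and Laplace log marginal likelihoods of a group, averaged over the two signs. The two posteriors of $\theta$ are proportional to $e^{K\ell}$ and $e^{K\tilde\ell}$. By dominated convergence, $\ell$ and $\tilde\ell$ are smooth in $(\theta,\epsilon)$, including at $\epsilon=0$. There both equal $\frac12\log(1-h)+h$ up to a constant, where $h=1/(1+e^\theta)$. This function is strongly concave on the given interval. Its maximum is at $\theta=0$, where its second derivative is $-1/8$.

It follows that (ii) of Result~\ref{res:int} holds with $\kappa\asymp K$. Condition (i) holds by Section 4.2, and (iii) by \eqref{eq:Lambda}. This gives the upper bound.

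Let $\hat x$ be the mode in a group and $w=e^{\epsilon\hat x}$. The Laplace error of the group is a smooth function of $(w,\theta,\epsilon)$, even in $\epsilon$. By the one-dimensional Laplace expansion it equals $\epsilon^2F(w,\theta)+O(\epsilon^4)$, also after differentiation in $w$ or $\theta$, where
\[
F(w,\theta)=\frac{5w^2}{24(w+e^\theta)^3}-\frac{w}{8(w+e^\theta)^2}.
\]
Here $w=1+O(\epsilon)$, $\partial_\theta w=O(\epsilon)$ and $\partial_\theta F(1,0)=-1/128$. So the maximizers of $\ell$ and $\tilde\ell$ are $O(\epsilon)$, and they differ by $-\epsilon^2/16+O(\epsilon^3)$. As $K\to\infty$ the two posteriors concentrate at these distinct points, so their distance tends to one.

The probability $\Pr(\eta_1>0\mid\theta,y)$ is smooth in $(\theta,\epsilon)$. At $\epsilon=0$ it equals $\Phi(\sqrt{2h})$, which has nonzero derivative in $\theta$. Its values at the two maximizers therefore differ by at least $c\epsilon^2$. The conditional approximation changes it by $O(\epsilon^3)$, by Result~\ref{res:main}. This gives the lower bound.

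(b) Put $a=\mu/\epsilon$, and replace $\frac12e^\theta x^2$ by $\frac12(x-a)^2$. The exact and Laplace marginals of $a$ are proportional to $e^{K\ell(a)}$ and $e^{K\tilde\ell(a)}$. At $\epsilon=0$ both functions equal $-a^2/4$ up to a constant. The function $\ell$ is concave, so for small $\epsilon$ it has a unique maximizer $a_N=O(\epsilon)$, at which the exact marginal concentrates. On the scale of $a$, the range $\mathcal I$ does not depend on $K$ and contains $a_N$ in its interior.

Near $a_N$ we have $\partial_aw=\epsilon/2+O(\epsilon^2)$, and $\partial_wF(1,0)=5/384$. Hence
\[
\tilde\ell'(a_N)=-5\epsilon^3/768+O(\epsilon^4)\neq0 .
\]
So $p_L$ gives vanishing mass to some fixed neighbourhood of $a_N$. \qed

\subsection{Proof of Result \ref{res:spline}}

Constants now depend on $f$, $r$, the degree and the design bounds. Apply the eigenvalue bounds for $B\T B$ to indicator vectors. This shows that each knot interval contains at most $Cn/K$ design points, and that each fixed subinterval of $[0,1]$ eventually contains a positive fraction of them.

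\begin{lemma}\label{lem:green}
If the $w_i$ lie in a fixed compact subset of $(0,\infty)$, then
\[
|\Sigma_{ij}|\le C(d_*/n)\,e^{-cd_*|x_i-x_j|},\qquad \sum_j\Sigma_{ij}w_j=1+O(1/n).
\]
Consequently $L\le C$, $s_k^2\asymp d_*/n$ for all $k$, and $d\asymp d_*$.
\end{lemma}

\begin{proof}
Write $M=(K/n)H=\varrho^{2r}R+G$, where $\varrho=K/D$. The matrix $G$ is banded, with eigenvalues in $[c,C]$. Let $\ell=K/d_*\in[1,K]$ and $\|x\|_M^2=x\T Mx$. We use the interpolation inequality
\[
\ell^k\|\Delta^kx\|\le C(\|x\|+\ell^r\|\Delta^rx\|),\qquad0\le k\le r .
\]
It follows from the usual inequality for derivatives on an interval, applied to the cardinal spline of degree $r$ with coefficients $x$. Either $\ell\le\varrho$ or $\ell=1$, so $\ell^k\|\Delta^kx\|\le C\|x\|_M$. Then
\[
x_j^2\le C(\ell^{-1}\|x\|^2+\ell\|\Delta x\|^2)\le C\ell^{-1}\|x\|_M^2,
\]
that is, $(M^{-1})_{jj}\le C/\ell$. If $D\le1$, this already gives the bound on $\Sigma_{ij}$.

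Otherwise $\varrho\le\ell$, and we use the method of Combes and Thomas (1973). Let $\Psi=\mathrm{diag}(e^{\alpha j})$ with $\alpha=\pm c'/\ell$. Then
\[
\Delta^r(\Psi x)_j=e^{\alpha j}\{(e^\alpha\Delta+e^\alpha-1)^rx\}_j .
\]
By the interpolation inequality, $\varrho^r(e^\alpha\Delta+e^\alpha-1)^rx$ is within $Cc'\|x\|_M$ of $\varrho^r\Delta^rx$. Also $\|\Psi^{-1}G\Psi-G\|\le Cc'$. For small $c'$, therefore,
\[
|\tilde x\T(\Psi^{-1}M\Psi-M)x|\le\tfrac12\|\tilde x\|_M\|x\|_M\qquad\text{for all }x,\tilde x.
\]
This implies $|(\Psi^{-1}M^{-1}\Psi)_{jk}|\le2\max_j(M^{-1})_{jj}$. Choosing the sign of $\alpha$ gives $|(H^{-1})_{jk}|\le C(d_*/n)e^{-c'|j-k|/\ell}$. The bound on $\Sigma_{ij}$ follows, because B-splines are a local partition of unity.

Next, $\Sigma W\mathbf1=\mathbf1-K^{-1}BH^{-1}\mathbf1$, and the absolute row sums of $H^{-1}$ are $O(K/n)$. This is the second claim. Summing the first gives $L\le C$. Finally, split $\sum_j\Sigma_{kj}w_j$ at distance $t/d_*$ from $x_k$, with $t\ge1$. This gives $1/2\le Cs_ks\,tn/d_*+Ce^{-ct}$. A large fixed $t$ yields $s_k^2\ge cd_*/n$, and then $d\asymp d_*$ by \eqref{eq:dsl}.
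\end{proof}

\begin{lemma}\label{lem:mode}
Let $\omega$ be the modulus of continuity of $f$. There is a constant $D_0$ such that, with probability tending to one, $\|\hat\eta\|_\infty\le C$ for all $\tau$ with $D\le cn/\log n$, and, if also $D\ge D_0$,
\[
\max_i|\hat\eta_i-f(x_i)|\le C\epsilon,\qquad\epsilon=\omega(1/d_*)+(d_*\log n/n)^{1/2}.
\]
\end{lemma}

\begin{proof}
Identify $f$ with its vector of values, and compute $W_f$ and $\Sigma_f$ with the weights $g_i''(f_i)$. Any fixed point of the map $\eta\mapsto\Sigma_f\{W_f\eta-g'(\eta)\}$ solves the stationarity equation, and so equals $\hat\eta$. The image of $\eta$, minus $f$, is
\[
(\Sigma_fW_f-I)f-\Sigma_fg'(f)-\Sigma_f\{g'(\eta)-g'(f)-W_f(\eta-f)\}.
\]
We bound the three terms in the supremum norm, for $D\ge D_0$.

The first is at most $C\omega(1/d_*)+C/n$, by Lemma~\ref{lem:green} and $\omega(t)\le(1+d_*t)\,\omega(1/d_*)$.

In the second, the $g_j'(f_j)$ are independent, centred and uniformly sub-exponential. The entries of $\Sigma_f$ and the squared norms of its rows are $O(d_*/n)$. Bernstein's inequality gives the bound $C(d_*\log n/n)^{1/2}$, simultaneously over a grid of values of $\log\tau$ with mesh $n^{-2}$. The entries of $\partial\Sigma_f/\partial\log\tau$ are bounded, so the bound extends from the grid to the whole range.

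The third term is at most $C\|\eta-f\|_\infty^2$ if $\|\eta-f\|_\infty\le1$. If $D_0$ is large and $c$ is small, the map thus sends a ball of radius $C\epsilon$ about $f$ into itself. Brouwer's theorem gives the claim.

Now let $D<D_0$. Take $g_i(\eta)=e^\eta-y_i\eta$ or $\log(1+e^\eta)-y_i\eta$. Then $g_i\ge-y_i^2$, and $\sum_iy_i^2\le Cn$ with probability tending to one. From $V(\hat\beta)\le V(0)\le Cn$ we get $K^{2r-1}\|\Delta^r\hat\beta\|^2\le C$. Summing $r$ times gives $\hat\beta_k=P(k/K)+O(1)$, for a polynomial $P$ of degree less than $r$.

Suppose $\|P\|_\infty$ is large. Then, on one of a fixed finite family of subintervals, $\hat\eta$ has constant sign and $|\hat\eta_i|\ge\|P\|_\infty/3$. With probability tending to one, each of these subintervals contains at least $cn$ zero responses and at least $cn$ positive ones. We have $g_i(\eta)\ge|\eta|$ when $y_i=0$ and $\eta>0$, and when $y_i\ge1$ and $\eta<0$. So $Cn\ge V(\hat\beta)\ge cn\|P\|_\infty-Cn$, and $\|P\|_\infty\le C$.
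\end{proof}

By Lemma~\ref{lem:mode}, the weights at the mode satisfy the hypothesis of Lemma~\ref{lem:green}. Part (a) then follows from Result~\ref{res:main}.

For part (b), let $\mathcal M(\tau)$ be the marginal likelihood, and let
\[
\tilde{\mathcal M}(\tau)=(\det Q/\det H)^{1/2}e^{-V(\hat\beta)}
\]
be its Laplace approximation. Put $\mathcal G=\sum_ig_i(f_i)$. All statements below hold with probability tending to one. We have $|\mathcal G|\le Cn$, $\sum_i|g_i'(f_i)|\le Cn$, and $\mathcal M,\tilde{\mathcal M}\le e^{Cn}$ for all $\tau$. For any fixed $C_1$, Lemma~\ref{lem:mom}(d) gives
\begin{equation}\label{eq:ratio}
|\log(\mathcal M/\tilde{\mathcal M})|\le Cd_*^2/n\qquad\text{for }D\le C_1\sqrt n .
\end{equation}

First consider $\log n\le D\le2\log n$, which has prior mass $e^{-o(n)}$. The eigenvalues of $Q^{-1}B\T WB$ are $O(n)$, so $\log(\det H/\det Q)\le Cd\log n=o(n)$. Compare $\hat\beta$ with the vector $\beta_k=P(k/K)$, where $P$ is a polynomial arbitrarily close to $f$. Its penalty is $O(1+n/D^{2r})=o(n)$. Hence $V(\hat\beta)\le\mathcal G+o(n)$. By \eqref{eq:ratio}, the prior integrals of both $\mathcal M$ and $\tilde{\mathcal M}$ are at least $e^{-\mathcal G-o(n)}$.

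Since $r\ge2$, the event $D>t\sqrt n$ has prior mass at most $e^{-ct^rn}$. For large $C_1$, both posteriors therefore give vanishing mass to $D>C_1\sqrt n$. Now fix $t>0$. On $t\sqrt n<D\le C_1\sqrt n$, Lemma~\ref{lem:mode} gives $\|\hat\eta-f\|_\infty\to0$ uniformly. By convexity of the $g_i$ and \eqref{eq:ratio}, both $\mathcal M$ and $\tilde{\mathcal M}$ are at most $e^{-\mathcal G+o(n)}$ there. This range also has vanishing mass under both posteriors.

On the remaining range $D\le t\sqrt n$, \eqref{eq:ratio} and (F3) show that the two posteriors are within $Ct^2+o(1)$ of each other. As $t$ is arbitrary, their distance tends to zero. On the same range the conditional errors tend to zero uniformly, by part (a). The statement for the INLA marginals follows. \qed

\end{document}
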